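\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Sy}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bcyc}{\beta^{\mathrm{cyc}}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\fix}{fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Asymptotic independence of cycle type\\ and descents along an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph $G$ on $[n]$, divide the permutations of $[n]$ into classes according to the outcomes of the comparisons $\pi(i)<\pi(j)$ along the edges of $G$. When $G$ is a path, these are the descent classes. We determine exactly for which graphs the class of a random permutation is asymptotically independent of its cycle type. The only obstruction is a forced fixed point: if almost every class contains a derangement, then independence holds, and in almost every class the fraction of $n$-cycles is asymptotically $1/n$. This is equivalent to a simple condition on the degrees and cuts of $G$, which every graph with $o(n^2)$ edges satisfies. We also show that the comparisons reveal nothing about the rescaled lengths of the long cycles if and only if the probability that they determine the whole permutation tends to zero.
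\end{abstract}

\section{Introduction}

A permutation can be read as a list, and then one asks which entries are larger than which. It can also be read as a map, and then one asks about its cycles. This paper determines how much information of the first kind can be given away before it says anything about the second.

For comparisons between neighboring entries, a great deal is known. Gessel and Reutenauer~\cite{GR} counted permutations by descent set and cycle type, and Diaconis, McGrath and Pitman~\cite{DMP} studied related questions through riffle shuffles. Stanley~\cite{Stanley} observed that a fraction asymptotic to $1/n$ of the alternating permutations are $n$-cycles. He called the two properties asymptotically independent and asked for further examples. Elizalde~\cite{Elizalde} proved that the descent set of the first $n-1$ entries of a random $n$-cycle has exactly the same distribution as in a random permutation. Elizalde and Troyka~\cite{ET}, whose paper is our starting point, found a formula for the number of $n$-cycles with a given descent set, and deduced that the fraction $1/n$ persists for almost all descent sets. All of these results rest on identities that are special to descents.

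Other work treats more general features of the list. Central limit theorems on conjugacy classes are known for the number of descents~\cite{Fulman,KL} and for numbers of occurrences of patterns~\cite{Kammoun,HR,FK,Dubach}. They concern finitely many numerical statistics, rather than the complete outcome of a family of comparisons. At the opposite extreme, Giuliani, Lipt\'ak, Masillo and Rizzi~\cite{GLMR} ask where a single new entry can be inserted so as to produce a cycle. Finally, long cycles are known to be very sensitive to random transpositions~\cite{Schramm,AG}. Our proofs exploit a similar sensitivity, but the perturbations available to us depend on the permutation being perturbed.

We consider an arbitrary set of comparisons, encoded by a graph $G$. After fixing notation in Section~\ref{sec:notation}, we prove our main theorem in Section~\ref{sec:main}. It gives a necessary and sufficient condition on $G$ for every property of the outcomes to be asymptotically independent of every property of the cycle type. The same condition is necessary and sufficient for the fraction $1/n$ to hold for almost all outcomes. When it fails, there are infinitely many $n$ for which the outcomes force a fixed point with probability bounded away from zero. Here ``almost all'' is weighted by the number of permutations with each outcome; we do not address the conjecture in~\cite{ET} on uniformity over all descent sets.

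Section~\ref{sec:consequences} collects consequences. For example, no prescribed set of $o(n^2)$ comparisons can distinguish a random $n$-cycle from a random permutation. In Section~\ref{sec:long} we find a second exact threshold, which governs the long cycles.

\section{Notation and definitions}\label{sec:notation}

Let $\Sy_n$ be the symmetric group on $[n]$, and let $C_n$ be the set of $n$-cycles. Throughout, $\pi$ is a uniformly random element of $\Sy_n$, $G=G_n$ is a simple graph on $[n]$, and limits are taken as $n\to\infty$. We write \emph{whp} for ``with probability tending to $1$''. Elements of $[n]$ are called \emph{vertices} when they are arguments of $\pi$ and \emph{values} when they are images.

\begin{defn}
The \emph{$G$-descent set} of $\pi$ is
\[ D=D_G(\pi)=\{\{i,j\}\in E(G)\colon i<j,\ \pi(i)>\pi(j)\}. \]
The \emph{class} of $\pi$ is the set of permutations with the same $G$-descent set. Let $\beta_G(I)$ and $\bcyc_G(I)$ be the numbers of elements of $\Sy_n$ and of $C_n$ with $G$-descent set $I$.
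\end{defn}

\begin{defn}
Let $d_v$ be the degree of $v$, and let $\partial S$ be the number of edges between $S$ and its complement. Define
\[ W=\sum_{v}\frac1{d_v+1},\qquad Q=\max_{1\le|S|\le n/2}\frac{|S|^2}{|S|+\partial S}. \]
\end{defn}

Thus $W$, the Caro--Wei sum, is large when there are many vertices of low degree, and $Q$ is large when there is a sparse cut.

Let $\bar e$ be the number of non-edges of $G$. A pair of values $\{2j-1,2j\}$ is \emph{loose} if the two vertices taking these values are not adjacent. Exchanging the values of a loose pair preserves $D$ and the set of loose pairs.

\begin{lem}\label{loose}
If $\bar e/n\to\infty$, then whp there are $(1+o(1))\,\bar e/n$ loose pairs.
\end{lem}

\begin{proof}
One pair is loose with probability $\bar e/\binom n2$, and two given pairs are both loose with probability at most $\bar e^2/\bigl(\binom n2\binom{n-2}2\bigr)$. Apply Chebyshev's inequality.
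\end{proof}

A \emph{$k$-configuration} is a permutation of a $k$-subset of $[n]$, and $\pi$ \emph{contains} it if the two agree on that subset. There are $(n)_k=n(n-1)\cdots(n-k+1)$ of them, and each is contained in $\pi$ with probability $1/(n)_k$. For a set $\mathcal C$ of $k$-configurations, let $\occ_{\mathcal C}(\pi)$ be the number of its members contained in $\pi$. We write $\occ_\mu$ when $\mathcal C$ consists of all configurations of cycle type $\mu$. The mean of $\occ_\mu$ is the same for all $n\ge|\mu|$.

Let $c_i$ be the number of $i$-cycles of $\pi$. It is well known that $c_1,\dots,c_k$ converge, with all moments, to independent Poisson variables. In particular, for fixed $k$, each moment of $\occ_{\mathcal C}$ is bounded.

For $\lambda\vdash m$, let $\chi^\lambda$ be the irreducible character of $\Sy_m$, and put $\lambda^*=m-\max(\lambda_1,\lambda'_1)$. Write $\chi_k$ for the character of the hook $(m-k,1^k)$. We use the standard identities
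\begin{gather}
\sum_{k=0}^{m-1}(-1)^k\chi_k(\sigma)z^k=\frac1{1-z}\prod_{\gamma}(1-z^{|\gamma|}),\qquad
\sum_{k=0}^{m-1}(-1)^k\chi_k(\sigma)=m\,\one[\sigma\in C_m],\label{hooks}\\
\frac1{m!}\sum_{\sigma}\chi^\lambda(\sigma)\chi^\mu(\sigma g)=\one[\lambda=\mu]\,\frac{\chi^\lambda(g)}{\chi^\lambda(1)},\label{conv}
\end{gather}
where $\gamma$ runs over the cycles of $\sigma$. We also use character polynomials~\cite[Ch.~I, \S7]{Macdonald}: if $\lambda_1=m-j$, then $\chi^\lambda$ is a linear combination of the functions $\occ_\mu$ with $|\mu|\le j$, with coefficients depending only on $(\lambda_2,\lambda_3,\dots)$. Conjugating $\lambda$ multiplies $\chi^\lambda$ by the sign.

\begin{thm}[Roichman~\cite{Roichman}]
There are constants $0<q<1$ and $b>0$ such that, for $m\ge5$, $\lambda\vdash m$, and $g\in\Sy_m$ moving exactly $T$ points,
\[ |\chi^\lambda(g)|/\chi^\lambda(1)\le\max(\lambda_1/m,\lambda'_1/m,q)^{bT}. \]
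\end{thm}

The maximum is at most $1-(1-q)\lambda^*/m$. Hence there is an absolute constant $b_0\in(0,1]$ with
\begin{equation}\label{roich}
|\chi^\lambda(g)|/\chi^\lambda(1)\le e^{-b_0\lambda^*T/m}.
\end{equation}

\begin{lem}\label{fewfixed}
For every $\eps>0$ there is $\eta>0$ such that the following holds for large $m$. If $g\in\Sy_m$ has at most $\eta m$ fixed points and $\lambda^*\ge1$, then $|\chi^\lambda(g)|\le\eps\chi^\lambda(1)$.
\end{lem}

\begin{proof}
Take $\eta\le1/2$. Then \eqref{roich} covers all $\lambda$ with $\lambda^*$ larger than a constant depending on $\eps$. For each remaining value $\lambda^*=j$, the permutation $g$ has at most $(\eta m)^j+O(m^{j-1})$ invariant sets of size at most $j$, while $\chi^\lambda(1)\ge(1-o(1))\binom mj$. Now use the character polynomial.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{main}
For any sequence of graphs $G=G_n$, the following are equivalent.
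\begin{itemize}
\item[(a)] $n\,\bcyc_G(D)/\beta_G(D)\to1$ in probability.
\item[(b)] Whp the class of $\pi$ contains an $n$-cycle.
\item[(c)] Whp the class of $\pi$ contains a derangement.
\item[(d)] $\max|\Pb(\mathcal A\cap\mathcal B)-\Pb(\mathcal A)\Pb(\mathcal B)|\to0$, where $\mathcal A$ ranges over the events determined by the cycle type of $\pi$, and $\mathcal B$ over the events determined by $D$.
\item[(e)] $W+Q\to\infty$.
\end{itemize}
\end{thm}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate. For (d)$\Rightarrow$(c), let $\mathcal A$ be the event that $\pi$ is a derangement, and $\mathcal B$ the event that its class contains none. These are disjoint, and $\Pb(\mathcal A)\to1/e$. We prove that (e) implies (a) and (d) in Sections~\ref{sec:short}--\ref{sec:all}, and that (c) implies (e) in Section~\ref{sec:forced}.

\subsection{Short cycles}\label{sec:short}

Assume (e) until the end of Section~\ref{sec:all}. By passing to subsequences, we may assume that one of the following holds.
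\begin{itemize}
\item[] \emph{Case A:} $W\to\infty$.
\item[] \emph{Case B:} there is a set $S$ of size $s\le n/2$, with $s\to\infty$ and $\partial S=o(s^2)$.
\end{itemize}
In both cases $\bar e/n\to\infty$. Indeed, at least $W-2$ vertices have degree less than $n/2$, and $\bar e\ge s(n-s)-\partial S$.

Fix a constant $K\ge4$, which will tend to infinity after $n$ does. We give each vertex a weight $\ell_v$. Let $\langle y\rangle$ be the largest integer power of $2$ not exceeding $y$. In Case A, let $d^*$ be the $\lceil W/2\rceil$th smallest degree, and put
\[ \tilde d_v=\max(d_v,d^*),\qquad \widetilde W=\sum_v\frac1{\tilde d_v+1}\ge\frac W2,\qquad
\ell_v=\Bigl\langle\frac K{\widetilde W(\tilde d_v+1)}\Bigr\rangle. \]
In Case B, put $\ell_v=\langle K/s\rangle$ for $v\in S$ and $\ell_v=\langle K/(n-s)\rangle$ otherwise. Let $N=1/\max_v\ell_v$. Then
\begin{equation}\label{weights}
\sum_v\ell_v\le2K,\qquad N\to\infty,\qquad \#\{v\colon d_v\le N^2\}\to\infty.
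\end{equation}
For the last claim, note that $N\ge d^*$ for large $n$ in Case A. In Case B we have $N\ge s/K$, and half of the vertices of $S$ have degree at most $s+2\partial S/s\le2s$.

Realize $\pi(v)$ as the rank of $X_v$, where $X_1,\dots,X_n$ are independent and uniform on $[0,1]$. Let $\theta$ be another independent uniform variable on $[0,1]$. The \emph{grid intervals} of length $2^{-j}$ are the sets $\theta+[i2^{-j},(i+1)2^{-j})$, $i\in\mathbb Z$, truncated to $[0,1]$. Those of length $1/N$ are \emph{cells}, and a cell is \emph{full} if it was not truncated. Let $I_v$ be the grid interval of length $\ell_v$ containing $X_v$, and let $\mathcal F$ be the $\sigma$-field generated by $\theta$, all the $I_v$, and $D$.

Let $X'$ be a conditionally independent copy of $X$ given $\mathcal F$. Let $\pi'$ be its permutation of ranks, and put $\xi_v=\pi'(v)-\pi(v)$. Given $\mathcal F$, the vector $X'$ is uniform on the part of $\prod_vI_v$ that is compatible with $D$. An edge joining different cells imposes no constraint. So the cells are resampled independently, each in a way that depends only on its \emph{content}: the vertices in it and their positions relative to its left end. Let $\nu_v$ be the law of $\xi_v$ given $\theta$ and given that $X_v$ lies in a specified full cell. It depends neither on $\theta$ nor on the cell.

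\begin{lem}\label{displacement}
We have $\frac1n\sum_v\nu_v(|\xi|>R)\le4K/R$ and $\frac1n\sum_v\nu_v(\xi=0)\le O(K^{-1/4})+o(1)$, with an absolute implied constant.
\end{lem}

\begin{proof}
Condition on $X_v$ lying in a specified full cell. We have $|\xi_v|\le\#\{u\ne v\colon I_u\cap I_v\ne\varnothing\}$. The right side has mean at most $\sum_u\max(\ell_u,\ell_v)\le2K+n\ell_v$. Averaging over $v$ and using Markov's inequality gives the first bound.

For the second, let $V=[n]\setminus\{v\}$ in Case A, and let $V$ be the side of the cut not containing $v$ in Case B. Let $M=\{u\in V\colon X_v\in I_u\}$. Let $\mathcal F^+$ be generated by $\mathcal F$ and all $X_w$ with $w\notin M$, including $X_v$. Then
\[ \nu_v(\xi=0)=\E\sum_a\Pb(\pi(v)=a\mid\mathcal F)^2\le\E\max_a\Pb(\pi(v)=a\mid\mathcal F^+). \]

Call an edge $uw$ \emph{blocking} if $u\in M$ and $I_u\cap I_w\ne\varnothing$, and, in Case B, also $w\notin V$. We bound the expected number of blocking edges, averaged over $v$, treating $w\ne v$ and $w=v$ separately. In Case A we have $d_u\ell_u\le K/\widetilde W\to0$, and the bound is
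\[ \sum_u\sum_{w\sim u}\ell_u\max(\ell_u,\ell_w)+\frac1n\sum_ud_u\ell_u\le2\sum_ud_u\ell_u^2+\frac1n\sum_ud_u\ell_u=o(1). \]
In Case B it is $\partial S/N^2+2\partial S/(nN)=o(1)$.

Suppose there is no blocking edge, and condition on $\mathcal F^+$. In Case A the variables $X_u$, $u\in M$, are independent and uniform on their intervals. In Case B they share one interval and only their relative order is constrained, so their set of values is that of an independent uniform sample. In both cases $\pi(v)$ is distributed as a constant plus a sum of independent Bernoulli variables with means $p_u$, $u\in M$. Here $p_u\in[0,1]$ is the relative position of $X_v$ in the grid interval of length $\ell_u$ that contains it.

Each $p_u$ is uniform on $[0,1]$, and $\sum_{u\in V}\ell_u\ge K/3$ for large $n$. Let $V'$ be the set of $u\in V$ with $K^{-1/2}\le p_u\le1-K^{-1/2}$. By Markov's inequality, $\sum_{u\in V'}\ell_u\ge K/6$ with probability at least $1-4K^{-1/2}$. Given $X_v$, each $u\in V$ belongs to $M$ independently with probability $\ell_u$. So, by Chebyshev's inequality, $|M\cap V'|\ge K/12$ with probability $1-O(K^{-1/2})$. The Bernoulli sum then has variance at least $\sqrt K/24$. Since a sum of independent Bernoulli variables with variance $\sigma^2$ has atoms of size $O(1/\sigma)$, the result follows.
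\end{proof}

Call $a\in[n]^k$ \emph{$\eps$-separated} if the numbers $0,a_1,\dots,a_k,n$ are at mutual distance at least $\eps n$. For distinct vertices $v_1,\dots,v_k$, let $\Pb_a$ denote probability conditioned on $\pi(v_i)=a_i$ for all $i$.

\begin{lem}\label{palm}
Fix $k$, $\eps>0$ and $t\in\mathbb Z^k$. The following hold in total variation, uniformly over the $v_i$ and the $\eps$-separated $a$.
\begin{itemize}
\item[(i)] The law of $\xi_{v_i}$ under $\Pb_a$ is within $o(1)$ of $\nu_{v_i}$.
\item[(ii)] The laws of $(\xi_{v_1},\dots,\xi_{v_k})$ under $\Pb_a$ and $\Pb_{a+t}$ are within $o(1)$ of each other.
\end{itemize}
\end{lem}

\begin{proof}
Under $\Pb_a$, the vector $x=(X_{v_i})_i$ has the law $\mathcal O_a$ of the order statistics of ranks $a_i$. So $x_i-a_i/n$ is of order $n^{-1/2}$ in probability. Given $x$, the other vertices are divided at random among the $k+1$ gaps, in prescribed numbers, and are uniform within each gap. Let $\Pb_a^*$ be the law in which $x\sim\mathcal O_a$ but the other $X_u$ are independent and uniform on $[0,1]$.

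Whp the $x_i$ lie in distinct full cells, which they cut into $2k$ pieces. Given $\theta$, $x$ and the numbers of other vertices in these pieces, the contents of the $k$ cells have the same law under $\Pb_a$ and $\Pb_a^*$. We compare these numbers using the standard bounds (see~\cite{BHJ} for the first)
\[ d_{\rm TV}(\mathrm{Bin}(n,p),\mathrm{Poi}(np))\le p,\qquad d_{\rm TV}(\mathrm{Poi}(y),\mathrm{Poi}(y'))\le|\sqrt y-\sqrt{y'}|. \]
Under either law the numbers are within $O(1/N)$ of independent Poisson variables. For a piece of length $h\le1/N$, both means are $nh(1+O(n^{-1/2}))$ in probability, so their square roots differ by $O(\sqrt h)=o(1)$. Hence we may replace $\Pb_a$ by $\Pb_a^*$.

Under $\Pb_a^*$, the random shift $\theta$ makes $x_i$ uniform in its cell. The content of that cell is as in the definition of $\nu_{v_i}$, except that the other $v_j$ are absent rather than present with probability $1/N$ each. This gives (i). The ratio of the Dirichlet densities of $\mathcal O_{a+t}$ and $\mathcal O_a$ tends to $1$ in probability, which gives (ii).
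\end{proof}

\begin{prop}\label{short}
For fixed $k\ge0$, uniformly over sets $\mathcal C$ of $k$-configurations,
\[ \E[\occ_{\mathcal C}\mid D]-\E\occ_{\mathcal C}\to0\quad\text{and}\quad\E[\sgn\cdot\occ_{\mathcal C}\mid D]\to0\qquad\text{in }L^1. \]
\end{prop}

\begin{proof}
Call a cycle \emph{short} if it has length at most $k$. Since $D$ is $\mathcal F$-measurable,
\[ \Var\E[\occ_{\mathcal C}\mid D]\le\E[\occ_{\mathcal C}(\pi)\occ_{\mathcal C}(\pi')]-(\E\occ_{\mathcal C})^2. \]
Fix $R\ge1$ and $\eps>0$. A pair $(\sigma,\sigma')\in\mathcal C^2$, contained in $\pi$ and $\pi'$ respectively, is \emph{regular} if the $2k$ points of $\sigma$ and $\sigma'$ form an $\eps$-separated tuple and $|\xi_v|\le R$ at all points of $\sigma'$. Otherwise it is \emph{irregular}.

Take a separated pair $(\sigma,\sigma')$. Let $a$ list the values that it prescribes at its $2k$ points, and let $\xi$ list the displacements at the points of $\sigma'$. By Lemma~\ref{palm}(ii), it occurs as a regular pair with probability
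\[ \frac1{(n)_{2k}}\sum_{t\in[-R,R]^k}\Pb_{a-(0,t)}(\xi=t)\le\frac{1+o(1)}{(n)_{2k}}. \]
So the expected number of regular pairs is at most $(\E\occ_{\mathcal C})^2+o(1)$. As $\occ_{\mathcal C}$ has bounded moments, it suffices to show that irregular pairs exist only with small probability. Consider four events.
\begin{enumerate}
\item For $\pi$ or for $\pi'$, the points on short cycles are not $\eps$-separated. This has probability $O_k(\eps)+o(1)$.
\item Some point $v$ on a short cycle of $\pi'$ has $|\xi_v|>R$.
\item The permutations $\pi$ and $\pi'$ have a short cycle in common, so that $\xi_v=0$ on it.
\item There are short cycles $\gamma$ of $\pi$ and $\gamma'$ of $\pi'$, with $|\xi_v|\le R$ on $\gamma'$, such that some point of $\gamma'$ outside $\gamma$ is within $\eps n$ of $\gamma$.
\end{enumerate}
A given vertex lies on a short cycle with probability $k/n$, and $(\pi,\pi')$ is exchangeable. So Lemmas~\ref{displacement} and~\ref{palm}(i) show that, outside event 1, events 2 and 3 have probability $O_k(K/R+K^{-1/4})+o(1)$.

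In event 4, suppose that $\gamma$ has $i$ points and $\gamma'$ has $p$ further points. There are $O_k(\eps n^{i+p})$ choices for the two cycles. The permutation $\pi$ must contain $\gamma$ and send each of the $p$ further points to within $R$ of its successor in $\gamma'$. This has probability $O_k(R^kn^{-i-p})$, so event 4 has probability $O_k(\eps R^k)$.

Suppose that an irregular pair exists and events 1--3 fail. Then some short cycles $\gamma$ of $\pi$ and $\gamma'$ of $\pi'$ come within $\eps n$ of each other. If they are disjoint, event 4 holds. If they share a point $w$, then $\pi'(w)$ is within $R$ of $\pi(w)$, so it either equals $\pi(w)$ or lies outside $\gamma$. Since $\gamma\ne\gamma'$, following $\gamma'$ we again reach event 4. Letting $n\to\infty$, $\eps\to0$, $R\to\infty$ and $K\to\infty$, in this order, proves the first claim.

For the second, obtain $\pi^*$ from $\pi$ by exchanging the values of a uniformly random loose pair, if there is one. Then $(\pi,\pi^*)$ is exchangeable and both have the same $D$. By Lemma~\ref{loose}, whp the pair exists and its values lie on no short cycle of $\pi$ or of $\pi^*$. In that event $\sgn\cdot\occ_{\mathcal C}$ takes opposite values at $\pi$ and $\pi^*$. The bound on moments finishes the proof.
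\end{proof}

\subsection{Inner and outer parts}\label{sec:scheme}

To handle longer cycles, we leave a large set of values untouched by the resampling. The arrangement of these values is then exactly uniform, and characters can be applied to it.

Let $B\subseteq[n]$ have size $m\ge5$, and put $U=\pi^{-1}(B)$. The \emph{inner part} of $\pi$ is its restriction $\tau\colon U\to B$. The \emph{outer part} is its restriction to the complement of $U$. Let $\pi_B\in\Sym(B)$ be obtained by erasing the points outside $B$ from the cycles of $\pi$. For $u\in U$, let $\omega(u)$ be the first point of $B$ in the sequence $u,\pi^{-1}(u),\pi^{-2}(u),\dots$. The bijection $\omega\colon U\to B$ depends only on the outer part, and $\pi_B=\tau\omega^{-1}$.

\begin{defn}
A \emph{scheme} consists of a random set $B$, a random variable $Y$ that determines $B$ and the outer part of $\pi$, and a $\sigma$-field $\mathcal H\subseteq\sigma(Y)$, such that:
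\begin{itemize}
\item given $Y$, the inner part $\tau$ is a uniformly random bijection $U\to B$;
\item $B$ and $U$ are $\mathcal H$-measurable, and $D$ is determined by $\mathcal H$ and $\tau$.
\end{itemize}
\end{defn}

Given a scheme, let $Y'$ be a copy of $Y$ that is conditionally independent of $(Y,\tau)$ given $\mathcal H$. From now on, $\pi'$ is the permutation with inner part $\tau$ and with the outer part determined by $Y'$. Conditioning first on $\mathcal H$ and $\tau$ gives, for any bounded $\Psi$,
\begin{equation}\label{second}
\bigl\|\E[\Psi(Y,\tau)\mid D]\bigr\|_2^2\le\E[\Psi(Y,\tau)\Psi(Y',\tau)].
\end{equation}
Let $T=\#\{u\in U\colon\omega(u)\ne\omega'(u)\}$.

\begin{lem}\label{key}
Let $h$ be a function of $Y$ with values in $\{0,1\}$. Let $F=\sum_\lambda a_\lambda\chi^\lambda$ be a real class function on $\Sy_m$. Then
\[ \bigl\|\E[h(Y)F(\pi_B)\mid D]\bigr\|_2^2\le\E\Bigl[h(Y)h(Y')\sum_\lambda a_\lambda^2e^{-b_0\lambda^*T/m}\Bigr]. \]
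\end{lem}

\begin{proof}
Given $Y$ and $Y'$, the permutation $\pi_B$ is uniform, and $\pi'_B=\pi_B\,\omega\omega'^{-1}$. The permutation $\omega\omega'^{-1}$ moves $T$ points. Apply \eqref{second}, \eqref{conv} and \eqref{roich}.
\end{proof}

Call a value $r\notin B$ \emph{good} for $\pi$ if $\pi(r)$ and $\pi^{-1}(r)$ both lie in $B$, and \emph{bad} otherwise. This depends only on the outer part. A good $r$ belongs to $U$ and has $\omega(r)=\pi^{-1}(r)$. Writing $g=\pi\pi'^{-1}$, which permutes the values outside $B$, we obtain
\begin{equation}\label{Tbound}
T\ge\#\{r\notin B\colon g(r)\ne r,\text{ and $r$ is good for both $\pi$ and $\pi'$}\}.
\end{equation}

Our first example is the \emph{cell scheme}. Fix $0<\delta\le1/100$, and let $B$ consist of the values larger than $\delta n$. Put $x^*=\min_{u\in U}X_u$ and $Y=(\theta,U,x^*,(X_v)_{v\notin U})$. Let $\mathcal H$ be generated by $\theta$, $U$, $x^*$, the intervals $I_v$ with $v\notin U$, and the comparisons along the edges with both ends outside $U$.

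Given $\mathcal H$, the cells are independent. Those lying entirely below $x^*$ are resampled exactly as in Section~\ref{sec:short}, and whp every cell contains $o(n)$ vertices. Writing $\fix(g)$ for the number of values outside $B$ fixed by $g$, we get from Lemma~\ref{displacement} that
\begin{equation}\label{fixg}
\E\fix(g)\le\bigl(O(K^{-1/4})+o(1)\bigr)n.
\end{equation}

\subsection{Cyclic permutations}\label{sec:cycles}

\begin{proof}[Proof of Theorem~\ref{main}, (e)$\Rightarrow$(a)]
Take $B$ and $Y$ as in the cell scheme with $\delta=1/100$. Let $\mathcal M$ be the event that every cycle of $\pi$ meets $B$. It is determined by $Y$. By \eqref{hooks},
\[ n\,\one[\pi\in C_n]=\sum_{k=0}^{m-1}f_k,\qquad f_k=\frac nm(-1)^k\,\one_{\mathcal M}\,\chi_k(\pi_B). \]
We must show that the conditional expectation of this sum given $D$ tends to $1$. Since $\pi_B$ is uniform given $Y$, we have $\E f_k=0$ for $k\ge1$, and hence $\E f_0=1$. For the same reason,
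\begin{equation}\label{crude}
\E\bigl[\,|f_k|\bigm|Y\bigr]\le2,\qquad n\,\Pb(\pi\in C_n\mid Y)\le2.
\end{equation}
Put $k^*=\min(k,m-1-k)$ and $N_0=\min(N,n^{1/10})$, and fix $L\ge1$. We split the sum into three ranges.

\smallskip\noindent\emph{The range $k^*\le L$.} By \eqref{hooks},
\[ \frac mn\sum_kf_kz^k=\frac1{1-z}\prod_\gamma(1-z^{|\gamma\cap B|}), \]
where $\gamma$ runs over the cycles of $\pi$. Thus $\frac mnf_k$ is the sum, over all $\pi$-invariant sets $J$ with $|J\cap B|\le k$, of $-1$ raised to the number of cycles in $J$. For fixed $j$, the terms with $|J|=j$ form a difference of two functions $\occ_{\mathcal C}$. For $j\ge k$, the expected number of these terms is at most $\binom jk\delta^{j-k}$, which is summable in $j$. Also $f_{m-1-k}=(-1)^{n-1}\sgn(\pi)f_k$. So Proposition~\ref{short} gives
\begin{equation}\label{ends}
\sum_{k^*\le L}\E[f_k\mid D]\to1\quad\text{in }L^1.
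\end{equation}

For the other two ranges we restrict to an event $\mathcal G=\mathcal G_0\cap\mathcal G_1\cap\mathcal G_2$, determined by $Y$, and apply Lemma~\ref{key} with $h=\one_{\mathcal M\cap\mathcal G}$. Let $\mathcal G_0$ be the event that, in every interval of at least $n^{1/10}$ values outside $B$, at most a tenth of the values are bad. By hypergeometric tail bounds, $\mathcal G_0$ holds whp. The events $\mathcal G_1$ and $\mathcal G_2$ are defined below.

\smallskip\noindent\emph{The range $L<k^*\le N_0^{10}$.} We use the cell scheme. Let $n_J$ be the number of vertices outside $U$ in the cell $J$. Let $\mathcal G_1\in\mathcal H$ be the event that
\[ \sum_Jn_J^2\le n^2N_0^{-1/2}\qquad\text{and}\qquad\E[\fix(g)\mid\mathcal H]\le n/1000. \]
Since $\E\sum_Jn_J^2\le n+n^2/N$, Markov's inequality and \eqref{fixg} give $\Pb(\mathcal G_1^c)\le O(K^{-1/4})+o(1)$.

Given $\mathcal H$, the number $\fix(g)$ is a sum of independent contributions from the cells, bounded by the $n_J$. On $\mathcal G_1$, Hoeffding's inequality shows that $\fix(g)\le n/500$ except with probability $e^{-c\sqrt{N_0}}$, for an absolute $c>0$. If moreover $Y$ and $Y'$ both satisfy $\mathcal G_0$, then $T\ge n/200$ by \eqref{Tbound}. Therefore
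\begin{equation}\label{middle}
\Bigl\|\E\Bigl[\one_{\mathcal G}\sum_{L<k^*\le N_0^{10}}f_k\Bigm|D\Bigr]\Bigr\|_2^2\le8\sum_{j>L}e^{-b_0j/200}+8N_0^{10}e^{-c\sqrt{N_0}}.
\end{equation}

\smallskip\noindent\emph{The range $k^*>N_0^{10}$.} If $N\ge n^{1/10}$, this range is empty, and we let $\mathcal G_2$ be the sure event. Otherwise $N_0=N$. Divide the values outside $B$ into blocks of $p=\lfloor n/N^3\rfloor\ge n^{7/10}/2$ consecutive values, discarding any remainder. By \eqref{weights}, there is a set $V$ of vertices of degree at most $N^2$, with $|V|\to\infty$ and $|V|\le\sqrt N$.

Let $\mathcal G_2$ be the event that at least three vertices of $V$ have their values in blocks, and that no vertex of $V$ shares its block with a neighbor or with another vertex of $V$. The first condition holds whp, and the second fails with probability $O(\sqrt N\cdot N^2p/n)=o(1)$.

We use a second scheme with the same $B$ and $Y$. Its $\sigma$-field reveals the outer part, except that on $\mathcal G_2$ it forgets the places, within their blocks, of the three smallest vertices of $V$ that lie in blocks. It retains the relative order of the other vertices in these blocks. Changing the three places affects neither $D$ nor $\mathcal G_2$. So the places $y_i$ in $\pi$ and $y_i'$ in $\pi'$ are independent and uniform on $[p]$.

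Put $\Delta=\max_i|y_i-y_i'|$. If $y_i\ne y_i'$, then $g$ moves every value between these two places. So if $Y$ and $Y'$ satisfy $\mathcal G_0$ and $\Delta\ge n^{1/10}$, then $T\ge\Delta/2$ by \eqref{Tbound}. We have $\Pb(\Delta<n^{1/10})=O(n^{-9/5})$ and, for $0<a\le1$,
\[ \E e^{-a\Delta}\le\prod_{i=1}^3\E e^{-a|y_i-y_i'|/3}=O((ap)^{-3}). \]
Taking $a=b_0j/(2n)$ in Lemma~\ref{key} gives
\begin{equation}\label{far}
\Bigl\|\E\Bigl[\one_{\mathcal G}\sum_{k^*>N^{10}}f_k\Bigm|D\Bigr]\Bigr\|_2^2=O(n^{-4/5})+O\Bigl(\sum_{j>N^{10}}\frac{N^9}{j^3}\Bigr)=o(1).
\end{equation}

Finally, by \eqref{crude}, the $L^1$ norm of $\one_{\mathcal G^c}\bigl(n\one[\pi\in C_n]-\sum_{k^*\le L}f_k\bigr)$ is $O(L\,\Pb(\mathcal G^c))$. Combine this with \eqref{ends}--\eqref{far}, and let $n$, $K$ and $L$ tend to infinity in this order.
\end{proof}

\subsection{Arbitrary properties of the cycle type}\label{sec:all}

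A general class function of $\pi$ is not a function of $\pi_B$, so Lemma~\ref{key} does not apply to it. We use its invariance under conjugation instead.

Work in the cell scheme with a small $\delta$, and let $A$ be the set of values that are good for $\pi$. Cut the cycles of $\pi$ after each point of $A$. Let $\Gamma$ record the multiset of lengths of the resulting arcs and the multiset of lengths of the uncut cycles.

\begin{lem}\label{arcs}
Let $L\ge4$, and let $f$ be a class function with $\E[f\mid c_1,\dots,c_L]=0$. Then, for large $n$ and any function $\psi$,
\[ |\E[f(\pi)\psi(\Gamma)]|\le O_\delta(L^{-1/2})\,\|f\|_\infty\|\psi\|_\infty. \]
\end{lem}

\begin{proof}
Given the cycle type, $\Gamma$ can be generated as follows. Take a fixed permutation of that type, mark a random set of $\lfloor\delta n\rfloor$ points, and cut after each marked point whose predecessor and successor are unmarked. Call these points \emph{cut points}.

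We claim that merging two cycles of lengths $l'\ge l>L$ changes the law of $\Gamma$ by $O_\delta(l^{-1/2})$ in total variation. Before merging, let $Z$ count the pairs of cut points with one point on each of the two cycles. After merging, let $Z'$ count the cut points of the new cycle that are followed, $l$ steps later, by another cut point. Exchanging the successors of two cut points preserves all cut points and preserves $\Gamma$. Hence the law of $\Gamma$ before merging, biased by $Z$, equals its law after merging, biased by $Z'$.

Being a cut point depends on three consecutive marks, and events concerning disjoint bounded sets of marks are independent up to $O(1/n)$. So $Z/\E Z$ and $Z'/\E Z'$ have variance $O_\delta(1/l)$. Biasing by $Z$ changes a law by at most $\E|Z/\E Z-1|$, and the claim follows.

Now merge all cycles longer than $L$, one at a time, into the longest. The final cycle type depends only on $c_1,\dots,c_L$. The expected total change is $O_\delta(\sum_{l>L}l^{-3/2})$, since $\E c_l=1/l$.
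\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (e)$\Rightarrow$(d)]
Let $\mathcal A$ be determined by the cycle type. It suffices to show that $\Pb(\mathcal A\mid D)-\Pb(\mathcal A)\to0$ in $L^1$, uniformly in $\mathcal A$. Write
\[ \one_{\mathcal A}=\bar f+f,\qquad\bar f=\Pb(\mathcal A\mid c_1,\dots,c_L,\sgn). \]
Each product $\prod_{i\le L}\binom{c_i}{a_i}$ is a function $\occ_\mu$. By Proposition~\ref{short} and the method of moments, the conditional law of $(c_1,\dots,c_L,\sgn)$ given $D$ converges in probability, in total variation, to the same limit as the unconditional law. Hence $\E[\bar f\mid D]-\Pb(\mathcal A)\to0$ uniformly. By \eqref{second}, it remains to bound $\E[f(\pi)f(\pi')]$. Note that $|f|\le1$.

Fix $Y$ and $Y'$, and write $F(\tau)=f(\pi)$ and $F'(\tau)=f(\pi')$. Inner products will refer to the uniform measure on $\tau$. For $k\in\Sym(A)$, put $\hat k=\pi^{-1}k\pi$. This permutation depends only on the outer part. It is supported on $\pi^{-1}(A)\subseteq B$, so it commutes with $k$. Conjugating $\pi$ by $k\hat k$ gives $\hat k\pi k^{-1}$, which has the same outer part as $\pi$. Thus
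\begin{equation}\label{invariance}
F(\hat k\tau k^{-1})=F(\tau)\qquad(k\in\Sym(A)).
\end{equation}
Consequently $\varphi(h)=\E_\tau[F(\tau)F(\tau h)]$ is a class function of $h\in\Sym(A)$. Let $F_\lambda$ be the isotypic components of $F$ for the action $\tau\mapsto\tau h$. Averaging over the conjugacy class of $h$ gives
\begin{equation}\label{posdef}
\varphi(h)=\sum_{\lambda\vdash|A|}\|F_\lambda\|^2\,\frac{\chi^\lambda(h)}{\chi^\lambda(1)}.
\end{equation}

Let $A'$ be the set of values that are good for $\pi'$, and put $A_0=A\cap A'\cap g^{-1}(A)$. For $k\in\Sym(A_0)$ we have $\pi'^{-1}k\pi'=\widehat{gkg^{-1}}$. By the analogue of \eqref{invariance} for $\pi'$, the function $F'$ is invariant under the action
\[ \tau\mapsto\widehat{gkg^{-1}}\,\tau k^{-1} \]
of $\Sym(A_0)$. By \eqref{invariance}, the same substitution turns $F(\tau)$ into $F(\tau h_k)$, where $h_k=k^{-1}gkg^{-1}$. Let $P$ be the orthogonal projection onto the invariants of this action. Then
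\begin{equation}\label{commutator}
\langle F,F'\rangle^2=\langle PF,F'\rangle^2\le\|PF\|^2=\langle F,PF\rangle=\E_k\,\varphi(h_k),
\end{equation}
where $k$ is uniform in $\Sym(A_0)$.

Suppose that $r$ and $g(r)$ are distinct elements of $A_0$. Then $h_k$ fixes $g(r)$ only if $g(k(r))=k(g(r))$, which has probability at most $1/(|A_0|-1)$. So the mean number of fixed points of $h_k$ in $A$ is at most $2+2(n-m-|A_0|)+\fix(g)$. The expected number of bad values is at most $2\delta^2n$, so $\E(n-m-|A_0|)\le6\delta^2n$. Also $|A|\ge\delta n/2$ whp. By \eqref{fixg}, the expected fraction of $A$ fixed by $h_k$ is therefore
\[ O(\delta+K^{-1/4}/\delta)+o(1). \]
By Lemma~\ref{fewfixed}, the terms of \eqref{posdef} with $\lambda^*\ge1$ make a contribution to the expectation of \eqref{commutator} that vanishes as $n\to\infty$, $K\to\infty$ and $\delta\to0$, in this order.

Two terms remain. The trivial component of $F$ is the average of $f(\pi h)$ over $h\in\Sym(A)$. Since $\pi h$ is obtained by gluing the arcs at random, this average is a function $\psi(\Gamma)$ with $|\psi|\le1$. Its expected squared norm is $\E[f(\pi)\psi(\Gamma)]$, which is $O_\delta(L^{-1/2})$ by Lemma~\ref{arcs}. The sign component is bounded in the same way, using $\sgn\cdot f$ in place of $f$. Letting $L\to\infty$ together with $K$ completes the proof.
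\end{proof}

\subsection{Forced fixed points}\label{sec:forced}

Suppose now that (e) fails. Passing to a subsequence, assume that $W,Q\le\Lambda$ for a constant $\Lambda\ge1$. We will show that, with probability bounded away from zero, every permutation in the class of $\pi$ has a fixed point. In this subsection $n$ is large, and all constants depend only on $\Lambda$.

Call $v$ a \emph{hub} if $d_v+1\ge n/(2\Lambda)$. Since $W\le\Lambda$, at least half of the vertices are hubs. Let $H$ be the connected component of a hub. Since $\partial H=0$ and $Q\le\Lambda$, the number $\kappa$ of vertices outside $H$ is at most $\Lambda$. In particular, all hubs lie in $H$.

The next lemma concerns orderings in which each vertex has an earlier neighbor. These are the successive orderings of~\cite{FHPTZ}.

\begin{lem}\label{growth}
Let $v$ be a hub, and let the other vertices arrive at independent exponential times of mean $1$. With probability at least a constant $p_0>0$, every vertex that arrives by time $1$ is adjacent to $v$ or to an earlier arrival.
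\end{lem}

\begin{proof}
Let $d_{(1)}\le\dots\le d_{(n)}$ be the degrees, and put
\[ \phi(r)=\frac{4\Lambda+2}{d_{(\lceil r/2\rceil)}+1}+\frac{8\Lambda^3}n,\qquad\Phi(r)=\sum_{j=1}^r\phi(j). \]
Then $\phi$ is nonincreasing and $\Phi(n)=O(1)$. We claim that
\begin{equation}\label{expansion}
\phi(r)\,\partial R\ge r\qquad\text{whenever }2\Lambda\le r=|R|\le n-n/(2\Lambda).
\end{equation}
If $r\le n/2$, then $Q\le\Lambda$ gives $\partial R\ge r^2/(2\Lambda)$, and so
\[ \frac r2\,(d_{(\lceil r/2\rceil)}+1)\le\sum_{u\in R}(d_u+1)\le r^2+\partial R\le(2\Lambda+1)\,\partial R. \]
If $r>n/2$, then $\partial R\ge(n-r)^2/(2\Lambda)\ge n^2/(8\Lambda^3)$. This proves \eqref{expansion}.

Regard $v$ as arriving at time $0$. Let $R_t$ be the set of vertices that have not arrived by time $t$ and have no neighbor that has. Consider the modified process in which the vertices of $R_t$ are not allowed to arrive. The probability we want equals $\E\exp(-\int_0^1|R_t|\,dt)$ for the modified process.

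Every edge leaving $R_t$ ends at a vertex that arrives at rate $1$. The arrival of a vertex with $j$ neighbors in $R_t$ lowers $\Phi(|R_t|)$ by at least $j\phi(|R_t|)$. Since $v$ is a hub, $|R_t|\le n-n/(2\Lambda)$. So by \eqref{expansion}, $\Phi(|R_t|)$ decreases at expected rate at least $|R_t|$ as long as $|R_t|\ge2\Lambda$. Hence $\E\int_0^1|R_t|\,dt\le2\Lambda+\Phi(n)$, and Jensen's inequality finishes the proof.
\end{proof}

Let $\rho(v)$ be the rank of $\pi(v)$ among the values taken on $H$. Call $v\in H$ a \emph{pivot} if it is joined to every other vertex of $H$ by a path of $G$ along which $\pi$ is monotone. A pivot has the same rank $\rho(v)$ in every permutation in the class of $\pi$.

\begin{lem}\label{certificate}
Suppose that $v_0,\dots,v_\kappa$ are pivots with $\rho(v_i)=v_i-i$ and $\rho(v_0)<\dots<\rho(v_\kappa)$. Then the class of $\pi$ contains no derangement.
\end{lem}

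\begin{proof}
Let $\sigma$ be in the class. Then $\sigma(v_i)=v_i-i+e_i$, where $e_i$ is the number of vertices $u\notin H$ with $\sigma(u)<\sigma(v_i)$. The map $i\mapsto e_i$ is a nondecreasing map from $\{0,\dots,\kappa\}$ to itself. So $e_i=i$ for some $i$, and $\sigma$ fixes $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (c)$\Rightarrow$(e)]
We show that the hypothesis of Lemma~\ref{certificate} holds with probability bounded away from zero.

\smallskip\noindent\emph{Choice of constants.} Put $w=2(\kappa+1)$, $\eta=1/(10w)$ and $p_1=\frac12(p_0/2)^w$. Comparison with an integral gives $\sum_{j\ge1}2^{-j}(1-2^{-j})^d\le2/(d+1)$. Summing over the vertices and using the pigeonhole principle, we find $\eps$, smaller than any prescribed constant but bounded away from zero, such that
\begin{equation}\label{scale}
4w^2\sum_u\eps(1-\eps)^{d_u}\le p_1/4.
\end{equation}
We require $\eps\le\eta/8$, $4\kappa\eps\le p_0$, $2w^2\eps\le p_1$ and $(1-\eps)^{\kappa+2}\ge1/2$. Since $W\le\Lambda$, we can then choose a constant $d_0$ with
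\begin{equation}\label{tail}
2w\sum_{u\colon d_u\ge d_0}(1-\eps)^{d_u}\le p_1/4.
\end{equation}
Let $H_0$ be the set of vertices of $H$ of degree less than $d_0$, so that $|H_0|\le\Lambda d_0$. Fix a spanning tree of $H$ rooted at a hub.

Call $v_0<\dots<v_\kappa$ \emph{admissible} if it is an $\eta$-separated tuple of hubs, none of which is the parent of a vertex of $H_0$. The number of admissible tuples is at least a positive constant times $n^{\kappa+1}$. Fix one, and condition on $\rho(v_i)=v_i-i$ for all $i$. We claim that all the $v_i$ are then pivots with probability bounded away from zero.

\smallskip\noindent\emph{Windows.} Give the remaining vertices $u\in H$ independent uniform labels $y_u\in[0,1]$. For $1\le j\le w$, the $j$th \emph{window} is the list of vertices with $(j-1)\eps\le y_u<j\eps$, in increasing order of label. In the order $\rho$, place one window immediately above and one immediately below each $v_i$, reading each window away from $v_i$. Put the other vertices in the remaining ranks uniformly at random.

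Whp every window has at most $2\eps n$ vertices. In that case the windows fit, and at least $\eta n/2$ ranks lie above all of them. Given any such sizes, the resulting order has the required conditional distribution, by symmetry.

Let $\mathcal E_j$ be the event that each vertex of the $j$th window is adjacent to the corresponding $v_i$ or to an earlier vertex of the window. Convert the labels to exponential arrival times, beginning with this window. Lemma~\ref{growth} involves $2\kappa$ further vertices, each of which would fall in the window with probability $\eps$. Hence $\Pb(\mathcal E_j)\ge p_0-2\kappa\eps\ge p_0/2$.

To combine these events we use Witsenhausen's theorem~\cite{Witsenhausen}: for independent pairs $(\alpha_u,\alpha'_u)$, the maximal correlation between $(\alpha_u)_u$ and $(\alpha'_u)_u$ is the largest of the maximal correlations of the pairs. Let $\alpha_u$ reveal $y_u$ only if it falls in window $j$, and let $\alpha'_u$ reveal it only if it falls in an earlier window. After subtracting constants, functions of $\alpha_u$ and of $\alpha'_u$ are supported on disjoint events of probability at most $w\eps$. By the Cauchy--Schwarz inequality, their correlation is at most $w\eps/(1-w\eps)\le2w\eps$ in absolute value. By induction on $j$,
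\[ \Pb(\mathcal E_1\cap\dots\cap\mathcal E_w)\ge(p_0/2)^w-2w^2\eps\ge p_1. \]

\smallskip\noindent\emph{Vertices of low degree.} Let $Z$ be the set of vertices of $H$ for which some window contains no neighbor. By \eqref{tail}, $Z\subseteq H_0$ except with probability $p_1/4$. For $u\in H_0$, the probability that $u\in Z$ and that $u$ or its parent lies in a window is at most $2w\eps\cdot w(1-\eps)^{d_u-\kappa-2}$. By \eqref{scale}, these probabilities sum to at most $p_1/4$.

So, with probability at least $p_1/2-o(1)$, the windows fit, all the $\mathcal E_j$ hold, $Z\subseteq H_0$, and the vertices of $Z$ and their parents lie in no window. There are boundedly many of these vertices, and none of them is a $v_i$. Given such windows, with probability bounded away from zero they all lie above every window, with each vertex of $Z$ above its parent.

In that event each $v_i$ is a pivot. A vertex in one of the two windows of $v_i$ is joined to it by a monotone path, because of the events $\mathcal E_j$. Any other vertex outside $Z$ has a neighbor in the window of $v_i$ on its own side. From a vertex of $Z$ we can descend through parents to a vertex outside $Z$ that is still above every window. This proves the claim.

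\smallskip\noindent\emph{Conclusion.} The conditioning has probability at least $n^{-\kappa-1}$. So the number of admissible tuples that satisfy the hypothesis of Lemma~\ref{certificate} has mean bounded away from zero. This number is at most $\#\{v\in H\colon|\rho(v)-v|\le\kappa\}^{\kappa+1}$, which has bounded second moment. By the Cauchy--Schwarz inequality, it is positive with probability bounded away from zero. So (c) fails.
\end{proof}

\section{Consequences of the main theorem}\label{sec:consequences}

The ratio in Theorem~\ref{main}(a) is the density of the law of $D$ on $C_n$ with respect to its law on $\Sy_n$. So (a) says exactly that
\[ \sum_I\left|\frac{\bcyc_G(I)}{(n-1)!}-\frac{\beta_G(I)}{n!}\right|\to0. \]
When $G$ is the path $1,2,\dots,n$, this follows from the estimates in~\cite{ET}. The next result replaces these $n-1$ comparisons by any $o(n^2)$ comparisons.

\begin{cor}\label{sparse}
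If $G$ has $o(n^2)$ edges, then statements (a)--(d) of Theorem~\ref{main} hold. In particular, if a union of classes has density bounded away from zero in $\Sy_n$, then the fraction of its members that are $n$-cycles is asymptotically $1/n$.
\end{cor}

\begin{proof}
By convexity, $W\ge n^2/(2|E(G)|+n)$.
\end{proof}

The bound $o(n^2)$ cannot be improved. Consider the sequence of patterns formed by all windows of $k$ consecutive entries of $\pi$, the generalization of the descent set studied by Novelli, Reutenauer and Thibon~\cite{NRT}. It is equivalent to $D$ for the graph in which $i$ and $j$ are adjacent when $0<|i-j|<k$.

\begin{cor}
Statements (a)--(d) hold for the sequence of consecutive patterns of length $k$ if and only if $k=o(n)$.
\end{cor}

\begin{proof}
If $k=o(n)$, apply Corollary~\ref{sparse}. Suppose that $k\ge cn$ along a subsequence, with $c>0$. Then $W\le1/c$. Cover $[n]$ by boundedly many intervals of length $k$, with consecutive intervals sharing at least $k/2$ points. Each interval is a clique. If $|S|\le n/2$ and $\partial S=o(|S|^2)$, then each interval has all but $o(|S|)$ of its points on one side of the cut. This side is the same for consecutive intervals. So $S$ or its complement has $o(|S|)$ elements, which is impossible. Hence $Q$ is bounded too.
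\end{proof}

On the other hand, independence can survive almost all of the $\binom n2$ comparisons.

\begin{cor}\label{two}
Let $S$ be a set of $s\le n/2$ positions. Statements (a)--(d) hold for the pair of patterns formed by $\pi$ on $S$ and on its complement if and only if $s\to\infty$.
\end{cor}

\begin{proof}
Here $G$ is a disjoint union of two cliques, so $W\le2$ and $Q\ge s$. Every set $R$ with $|R|\le n/2$ has $\partial R\ge(|R|-s)(n/2-s)$, so $Q$ is bounded when $s$ is.
\end{proof}

This example shows that (d) cannot be strengthened to closeness in total variation between the joint law and the product law. Take $s\to\infty$ with $s=o(\log n)$. Each class then has at most $n^s$ members. But whp the cycle type of $\pi$ has probability at most $\exp(-\frac13\log^2n)$, since the product of the cycle lengths is whp $\exp((\frac12+o(1))\log^2n)$. So the two laws are asymptotically singular.

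\section{Long cycles}\label{sec:long}

When Theorem~\ref{main}(e) fails, $D$ carries information about fixed points. We now show that the long cycles stay hidden for much longer.

Let $x(\pi)$ be the nonincreasing sequence of cycle lengths of $\pi$, divided by $n$ and padded with zeros. It lies in the set $\nabla=\{x_1\ge x_2\ge\dots\ge0\colon\sum_ix_i\le1\}$, which is compact in the product topology. Its law converges to the Poisson--Dirichlet distribution with parameter $1$.

\begin{thm}\label{long}
For any sequence of graphs $G=G_n$, the following are equivalent.
\begin{itemize}
\item[(a)] The conditional law of $x(\pi)$ given $D$ converges weakly, in probability, to the Poisson--Dirichlet distribution with parameter $1$.
\item[(b)] Whp the class of $\pi$ has more than one member.
\item[(c)] $n(W-1)\to\infty$.
\end{itemize}
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) holds because the limit is not a point mass. For the others, note that
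\[ n(W-1)=\sum_v\frac{n-1-d_v}{d_v+1}. \]

\noindent\textbf{(b)$\Rightarrow$(c):} Suppose that $n(W-1)\le\Lambda$ along a subsequence, with $\Lambda\ge1$. Then $2\bar e\le\Lambda n$, and $d_v+1\ge n/(\Lambda+1)$ for all $v$. List the vertices in increasing order of value, and call two consecutive vertices a \emph{gap} if they are not adjacent. A permutation with no gaps is alone in its class.

At most $10\Lambda$ vertices have $n/10$ or more non-neighbors. Let $\Omega$ be the set of lists in which none of these vertices is in a gap. By the degree bound, $\Omega$ has probability at least a constant $c>0$. Let $\Omega_j$ be the set of lists in $\Omega$ with exactly $j$ gaps. The expected number of gaps is $2\bar e/n\le\Lambda$, so the sets $\Omega_j$ with $j\le2\Lambda/c$ have total probability at least $c/2$.

Take a list in $\Omega_j$ with $1\le j\le2\Lambda/c$, and let $(u,u^+)$ be its first gap. At least $n/2$ consecutive pairs $(v,v^+)$ are disjoint from it, are not gaps, and have $v$ adjacent to $u$ and $v^+$ adjacent to $u^+$. Reversing the segment between the two pairs replaces them by $\{u,v\}$ and $\{u^+,v^+\}$, and gives a list in $\Omega_{j-1}$. The operation can be undone from the ordered non-edge $(u,u^+)$ and the knowledge of which pair came first. Thus $|\Omega_j|\,n/2\le4\bar e\,|\Omega_{j-1}|$, so $|\Omega_j|\le4\Lambda|\Omega_{j-1}|$. Hence $\Omega_0$ has probability bounded away from zero.

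\smallskip\noindent\textbf{(c)$\Rightarrow$(a):} Passing to subsequences, we may assume that some vertex $u$ has degree $o(n)$, or that $\bar e/n\to\infty$. In each case we construct a scheme with $m=n-o(n)$ and $T\to\infty$ in probability. The variable $Y$ consists of $B$ and the outer part.

In the first case, choose $p\to\infty$ with $p(d_u+p)=o(n)$. Divide the values into blocks of length $p$, the last possibly shorter. Let the complement of $B$ be the block containing $\pi(u)$. Whp this block has length $p$, contains no bad value, and contains the value of no neighbor of $u$. These properties are unchanged by rearranging the block. When they hold, let $\mathcal H$ forget the place of $u$ in the block, retaining the relative order of the other vertices. By \eqref{Tbound}, $T$ is at least the distance between two independent uniform elements of $[p]$.

In the second case, choose $q\to0$ with $q\bar e/n\to\infty$. Let the complement of $B$ be the union of $\lceil qn/2\rceil$ of the pairs $\{2j-1,2j\}$, selected at random independently of $\pi$. Let $\mathcal H$ forget the order within each selected loose pair. By Lemma~\ref{loose}, the number of selected loose pairs tends to infinity in probability. The expected number of pairs that meet their own image under $\pi$ is bounded. Given $\pi$, any other selected pair contains a bad value with probability $O(q)$. So the number of selected loose pairs with both values good also tends to infinity. This set of pairs is $\mathcal H$-measurable, and by \eqref{Tbound} each contributes $2$ to $T$ independently with probability $1/2$.

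It remains to show that $\E[F(x(\pi))\mid D]-\E F(x(\pi))\to0$ in probability for continuous $F$ on $\nabla$. By the Stone--Weierstrass theorem, we may take
\[ F(x)=\sum_{i_1,\dots,i_k\text{ distinct}}\psi(x_{i_1},\dots,x_{i_k}), \]
where $\psi$ is continuous and vanishes unless all its arguments are at least some $\eps_0>0$. Since $m=n-o(n)$, we may replace $x(\pi)$ by $x(\pi_B)$, and regard $F$ as a bounded class function on $\Sy_m$.

For $0<\eps<\eps_0$, let $F_\eps$ be the part of the sum in which the $k$ cycles have total length at most $(1-\eps)m-2$. The expected number of $k$-tuples of distinct cycles with given lengths $l_i$ is at most $\prod_i1/l_i$. So $F$ and $F_\eps$ differ with probability $O(\eps)+o(1)$.

We claim that $F_\eps$ is orthogonal to $\chi^\lambda$ whenever $\lambda\ne(m)$ and $\lambda^*\le\eps m$. Such a character is a linear combination of functions $\occ_\mu$ or $\sgn\cdot\occ_\mu$ with $|\mu|\le\eps m$. Condition a uniform element of $\Sy_m$ to contain $k$ given cycles that contribute to $F_\eps$. Each of them is longer than $|\mu|$, and the rest of the permutation is uniform on at least $|\mu|+2$ points. So the conditioning changes neither the mean of $\occ_\mu$ nor that of $\sgn\cdot\occ_\mu$, which is zero. Hence $\chi^\lambda$ still has mean zero, and the claim follows.

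Apply Lemma~\ref{key} with $h=1$ to $F_\eps$ minus its mean. The squared $L^2$ norm of the conditional expectation given $D$ is at most $\|F_\eps\|_\infty^2\,\E e^{-b_0\eps T}$, which tends to zero. Letting $\eps\to0$ completes the proof.
\end{proof}

For example, suppose that all comparisons are made except for $\bar e$ of them. If $\bar e/n\to\infty$, then $n(W-1)\ge2\bar e/n\to\infty$. So the long cycles remain hidden, no matter which comparisons were omitted.

\end{document}
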